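\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tubes}{\mathbb{T}}
\newcommand{\cubes}{\mathcal{Q}}
\newcommand{\cells}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Kakeya estimates using thin polynomial cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Zahl's multilinear Kakeya inequality for direction-separated tubes, and hence of the Kakeya maximal function estimate of Zahl and of Hickman, Rogers, and Zhang. We replace the tubes by a random line and allow the cells of a polynomial partition to become thinner than the tubes. The partition then has no wall and no algebraic case. The proof does not use the nested polynomial Wolff axioms, the Yomdin--Gromov lemma, or the multilinear Kakeya theorem.
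\end{abstract}

\section{Introduction}
By a $\lambda\times\rho$ tube we mean an open cylinder $T\subset\RR^n$ of length $\lambda$ and radius $\rho$. We write $v(T)$ for a unit vector along its axis. A family of such tubes is direction-separated if any two of their axes make an angle of at least $\rho/\lambda$. The following conjecture predicts how much these tubes can overlap.

\begin{conj}[Kakeya maximal function conjecture]\label{conj}
Let $1<d\leq n$ and $\eps>0$. Every direction-separated family $\tubes$ of $1\times\delta$ tubes in $\RR^n$ satisfies
\begin{equation}\label{maximal}
\Big\Vert\sum_{T\in\tubes}\chi_T\Big\Vert_{\frac{d}{d-1}}\leq C(n,d,\eps)\,\delta^{1-\frac nd-\eps}\Big(\sum_{T\in\tubes}|T|\Big)^{\frac{d-1}{d}}.
\end{equation}
\end{conj}

C\'ordoba \cite{Cor} proved the case $n=2$, and a recent preprint of OpenAI \cite{OAI} treats $n=3$.\footnote{Wang \cite[\S1.1]{Wang} reports that another OpenAI manuscript proves the local smoothing conjecture in every dimension. This would imply Conjecture \ref{conj}. We have not examined that manuscript, and nothing below relies on either work.} The multilinear Kakeya theorem of Bennett, Carbery, and Tao \cite{BCT} and Guth \cite{G} is a $k$-linear version of \eqref{maximal} with $d=k$, valid for arbitrary tubes. Building on \cite{GZ}, Zahl showed that $d$ can be increased when the directions are separated.

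\begin{thm}[{Direction-separated multilinear Kakeya, \cite[Theorem 1.3]{Z}}]\label{mainThm}
Let $2\leq k\leq n$ and $\eps>0$, and put
$$
d=d_k=\frac{n^2+k^2+n-k}{2n}.
$$
Every direction-separated family $\tubes$ of $1\times\delta$ tubes in $\RR^n$ satisfies
$$
\Big\Vert\Big(\sum_{T_1,\ldots,T_k\in\tubes}\chi_{T_1}\cdots\chi_{T_k}|v_1\wedge\cdots\wedge v_k|^{\frac kd}\Big)^{\frac1k}\Big\Vert_{\frac d{d-1}}
\leq C(n,\eps)\,\delta^{1-\frac nd-\eps}\Big(\sum_{T\in\tubes}|T|\Big)^{\frac{n(d-1)}{(n-1)d}},
$$
where $v_j=v(T_j)$.
\end{thm}

The broad--narrow argument of Bourgain and Guth \cite{BG} turns this into a linear estimate, which Hickman, Rogers, and Zhang \cite{HRZ} found independently.

\begin{thm}[{\cite[Theorem 1.5]{Z}, \cite{HRZ}}]\label{linearThm}
For each $n\geq2$, inequality \eqref{maximal} holds with
$$
d=\max_{2\leq k\leq n}\min(n-k+2,\ d_k).
$$
\end{thm}

This value of $d$ is at least $(2-\sqrt2)n$. The purpose of this paper is to give a simpler proof of both theorems. Apart from calculus, we use only the five classical facts listed in Section \ref{toolsSec}.

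\subsection{Lines inside thin cells}
The proofs in \cite{Z,HRZ} follow Guth's polynomial partitioning method \cite{G3}. A tube can meet many cells, so the $\delta$-neighborhood of the partitioning hypersurface is removed. When this wall carries most of the mass, one partitions again inside it. The outcome is a tree of nested varieties, each attached to its own scale. The tubes tangent to a branch are counted by the nested polynomial Wolff axioms \cite[Theorem 1.9]{Z}, \cite[Theorem 1.4]{HRZ}, which are proved using the Yomdin--Gromov lemma. To obtain a $k$-linear estimate, rather than a $k$-broad one, Zahl also tracks $k$ sequences of tube lengths and balances them by a further iteration.

A line, on the other hand, meets few cells no matter how thin they are. We therefore partition Lebesgue measure, remove nothing, and test the cells against a random line. Rescale so that the tubes have radius 1. Suppose that a cell has volume about $u$ in each unit cube that it meets, and meets about $r^{n-i}$ unit cubes in a cube of side $r$. The lines that stay in the cell for length $r$ then have measure at most about
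$$
ur^{-i}\cdot u.
$$
The first factor bounds their directions, by the ordinary polynomial Wolff axioms. The second bounds their positions within a tube. The single number $u$ replaces the whole sequence of nested varieties, and we neither use nor reprove the nested axioms.

In Section \ref{decompSec} we use this bound to find a small set of cubes that meets few tubes. Transversality plays no role there. It enters only in Section \ref{kakeyaSec}, through the Loomis--Whitney inequality.

Several ingredients come from earlier work. The use of one level for each codimension, and the resulting exponents, are from \cite{G3,Z,HRZ}. Lemma \ref{partitionLem} is the partition of Guth and Katz \cite{GK}, iterated as in \cite{AMS}. Lemma \ref{directionLem} is the core of the polynomial Wolff axioms of Katz and Rogers \cite{KR}, and the proof we include is the simplified one of Binyamini and Salant \cite{BS}. The face counting in Lemma \ref{thinLem} goes back to Vitushkin and Ivanov (see \cite{YC}, and compare \cite{Won}). First-order approximations to volume, of a different kind from Lemma \ref{volumeLem}, appear in \cite{Koi}. Lemma \ref{multilinearLem} is a weak form of the multilinear Kakeya theorem. Its proof follows the scheme of \cite{G}, with Loomis--Whitney in place of visibility; other short proofs are in \cite{G2,HJ}.

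\subsection{Notation}
We write $|A|$ for Lebesgue measure in the relevant dimension and $\#A$ for cardinality. Constants in $\lesssim$, $\sim$, and $O(\cdot)$ depend only on $n$, unless a subscript says otherwise. Fix $0<\eps<1/2$ and $0<\delta<1$, and put $R=1/\delta$. We write $A\lessapprox B$ if $A\leq C(n,\eps)R^{C(n)\eps}B$. Since $\eps$ is arbitrary, such losses are acceptable.

Until Section \ref{linearSec} we dilate by $R$, so that tubes have dimensions $R\times1$. All cubes are axis-parallel, and $3B$ is the concentric triple of $B$. A \emph{unit cube} is a set $z+[0,1)^n$ with $z\in\ZZ^n$, and dyadic cubes are likewise half-open. We put $B_0=[0,R_0)^n$, where $R_0$ is the power of two in $[R,2R)$. Finally, $\tubes(Q)$ is the set of tubes in $\tubes$ that meet $Q$.

\section{Semi-algebraic sets of small complexity}
\subsection{Classical tools}\label{toolsSec}
Let $K\geq2$. A subset of $\RR^q$, $q=O(1)$, has \emph{complexity at most $K$} if it is a Boolean combination of sign conditions on at most $K$ polynomials of degree at most $K$. We call a set \emph{tame} if its complexity is $\lessapprox1$. We use the following facts.

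\begin{itemize}
\item[F1.] \emph{Quantifier elimination} \cite{BPR1}, \cite[Chapter 14]{BPR}. A first-order formula in $O(1)$ real variables, involving at most $K$ real polynomials of degree at most $K$, defines a set of complexity $K^{O(1)}$. In particular, closures, projections, and fibers of tame sets are tame.

\item[F2.] \emph{Components} \cite[Chapter 7]{BPR}, \cite{War}. A set of complexity at most $K$ has $K^{O(1)}$ connected components. If $P$ is a polynomial of degree at most $K$ on $\RR^j$, $j\leq n$, then $\{P\neq0\}$ has $O(K^j)$ components.

\item[F3.] \emph{Regularity} \cite[Chapters 2 and 9]{BCR}. A semi-algebraic set has the same measure as its closure. A semi-algebraic map on $\Omega\subset\RR^q$ is $C^1$ on an open set $\Omega'\subset\Omega$ with $|\Omega\setminus\Omega'|=0$.

\item[F4.] \emph{Polynomial ham sandwich} \cite{ST}. Any $m$ sets of finite measure in $\RR^n$ are simultaneously bisected by a non-zero polynomial of degree $O(m^{1/n})$.

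\item[F5.] \emph{Loomis--Whitney} \cite{LW}. Let $\pi_v$ be the orthogonal projection onto $v^\perp$. For a bounded semi-algebraic set $A\subset\RR^n$ and unit vectors $v_1,\ldots,v_n$,
$$
|v_1\wedge\cdots\wedge v_n|\,|A|^{n-1}\leq\prod_{j=1}^n|\pi_{v_j}A|.
$$
This is the usual inequality after a linear change of variables.
\end{itemize}

\begin{lem}[Partitioning with tame cells]\label{partitionLem}
Let $G\subset\RR^n$ have finite measure and let $1\leq\Delta\lesssim R$. There is a finite family of disjoint tame sets $U$, covering $\RR^n$ up to a null set, such that $|G\cap U|\leq\Delta^{-n}|G|$ for each $U$, and every affine $j$-plane, $0\leq j\leq n$, meets $\lessapprox\Delta^j$ of the sets.
\end{lem}
\begin{proof}
Let $K$ be the power of two in $(R^\eps,2R^\eps]$. Use F4 to bisect $G$, then both halves, and so on, $n\log_2K$ times. The strict sign conditions on these polynomials define $K^n$ disjoint sets, each containing a $K^{-n}$ fraction of $G$. The product of the polynomials has degree $O(K)$, so by F2 a $j$-plane meets $O(K^j)$ of the sets.

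Repeat this inside each set, for $m$ rounds in all, where $m\geq0$ is least with $K^m\geq\Delta$. Since $m=O(1/\eps)$, the final sets are tame, and a $j$-plane meets at most $O(1)^mK^{mj}\lessapprox\Delta^j$ of them.
\end{proof}

\subsection{Segments inside tame sets}
\begin{lem}[\cite{KR,BS}]\label{directionLem}
Let $S\subset\RR^n$ be bounded and tame, and let $r>0$. The directions of the segments of length $r$ contained in $S$ form a subset of $S^{n-1}$ of measure $\lessapprox r^{-n}|S|$.
\end{lem}
\begin{proof}
By F1 and F3 we may assume that $S$ is compact. By symmetry it suffices to count directions parallel to $(v,1)$ with $v\in[-1,1]^{n-1}$. Tile $\RR$ by intervals $I$ of length $r/(2\sqrt n)$. Let $\Omega_I$ be the set of $v\in[-1,1]^{n-1}$ for which some $a\in\RR^{n-1}$ satisfies $(a+hv,h)\in S$ for all $h\in I$. Every $v$ that we must count lies in some $\Omega_I$.

For $v\in\Omega_I$ the admissible $a$ form a compact set; let $a(v)$ be its lexicographically least point. This map has a tame graph by F1, and is $C^1$ near almost every point of $\Omega_I$ by F3. For $h\in I$, the map $v\mapsto a(v)+hv$ sends $\Omega_I$ into the slice $S_h=\{y\colon(y,h)\in S\}$. A point where its Jacobian is non-zero is isolated in its fiber, so by F2 each fiber has $\lessapprox1$ such points. The area formula gives
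$$
\int_{\Omega_I}\big|\det\big(\nabla a(v)+h\operatorname{Id}\big)\big|\,dv\lessapprox|S_h|.
$$
The determinant is a monic polynomial in $h$ of degree $n-1$, so its absolute value has integral $\gtrsim r^n$ over $I$. Thus $r^n|\Omega_I|\lessapprox\int_I|S_h|\,dh$. Now sum over $I$.
\end{proof}

\subsection{The thin part of a tame set}
We will apply Lemma \ref{directionLem} to the part of a cell where it is locally small. Volume is not a semi-algebraic function of parameters, so we need a substitute. For bounded $A\subset\RR^q$, let $\tau(A)$ be the supremum of $\rho_1\cdots\rho_q$ over all $\rho_1,\ldots,\rho_q>0$ for which
$$
\exists a_1\ \forall y_1\in[a_1,a_1+\rho_1]\ \cdots\ \exists a_q\ \forall y_q\in[a_q,a_q+\rho_q]\colon\quad(y_1,\ldots,y_q)\in A.
$$
Put $\tau(A)=0$ if there are none. Note that $\tau(A)\leq u$ is a first-order condition.

\begin{lem}\label{volumeLem}
If $1\leq q\leq n$ and $A$ is a tame subset of a cube of side $2$ in $\RR^q$, then $\tau(A)\leq|A|\lessapprox\tau(A)^{1-\eps}$.
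\end{lem}
\begin{proof}
The first inequality is Fubini's theorem. We prove the second by induction on $q$. For $q=1$, the set $A$ consists of $\lessapprox1$ intervals of length at most $\tau(A)\leq2$. For $q>1$, let $A^\rho$ be the set of $y\in\RR^{q-1}$ over which the fiber of $A$ contains a closed interval of length $\rho$. Then $A^\rho$ is tame and $\tau(A^\rho)\leq\tau(A)/\rho$. Each fiber consists of $\lessapprox1$ intervals, so
\[
|A|\lessapprox\int_0^2|A^\rho|\,d\rho\lessapprox\int_0^2\big(\tau(A)/\rho\big)^{1-\eps}d\rho\lessapprox\tau(A)^{1-\eps}.\qedhere
\]
\end{proof}

For $1\leq i\leq n$, let $\Pi_i$ be the set of coordinate projections $\RR^n\to\RR^{n-i+1}$. Their fibers are $(i-1)$-planes.

\begin{lem}[Extracting the thin part]\label{thinLem}
Let $U\subset\RR^n$ be tame and $1\leq i\leq n$. There is $\eta\gtrapprox1$, depending on $U$ only through the bound on its complexity, with the following property. For each $u\gtrapprox R^{-n^2}$ there is a tame set $S\subset U$ such that
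\begin{equation}\label{growth}
|S\cap B|\lessapprox ur^{n-i}\quad\text{for every cube $B$ of side $r\geq1$},
\end{equation}
and $S\supset U\cap Q$ for every unit cube $Q$ with $|U\cap3Q|\leq u$ and $\max_{\pi\in\Pi_i}|\pi(U\cap3Q)|\leq\eta$.
\end{lem}
\begin{proof}
Let $0<\eta<1$, put $U_x=U\cap(x+[-1,1]^n)$, and define
$$
S=\{x\in U\colon\tau(U_x)\leq u\ \text{ and }\ \tau(\pi U_x)\leq\eta\text{ for all }\pi\in\Pi_i\}.
$$
By F1 this set is tame, uniformly in $u$ and $\eta$. If $x$ lies in a unit cube $Q$, then $U\cap Q\subset U_x\subset U\cap3Q$. So Lemma \ref{volumeLem} gives the last assertion, and also shows that
\begin{equation}\label{localBounds}
|S\cap Q|\lessapprox u,\qquad|\pi(S\cap Q)|\lessapprox\eta^{1/2}\qquad\text{for all unit cubes $Q$ and all $\pi\in\Pi_i$}.
\end{equation}
Let $A=S\cap B$, and let $J$ be the number of unit cubes that meet $A$. It remains to show that $J\lessapprox r^{n-i}$.

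For $z\in[0,1]^n$, consider the closed faces, of all dimensions, of the cubical grid with vertices $z+\ZZ^n$. Call a face \emph{minimal} if it meets $A$ but none of its proper faces does. Every point of $A$ is within $\sqrt n$ of a minimal face, so there are $\gtrsim J$ minimal faces.

A minimal face of dimension $j\geq i$ contains in its relative interior a component of $A\cap V$, where $V$ is its affine span. Only $O(r^{n-j})$ such planes $V$ meet $B$. By F2 there are $\lessapprox r^{n-i}$ minimal faces of dimension at least $i$.

Every other minimal face lies in an $(i-1)$-dimensional face that meets $A$. The number of $(i-1)$-dimensional faces that meet $A\cap Q$ is
$$
\lesssim\sum_{\pi\in\Pi_i}\#\big(\pi(A\cap Q)\cap\pi(z+\ZZ^n)\big).
$$
The average of this sum over $z$ is $\sum_\pi|\pi(A\cap Q)|\lessapprox\eta^{1/2}$. Summing over $Q$, we obtain $J\lessapprox r^{n-i}+\eta^{1/2}J$, with constants independent of $\eta$. For a suitable $\eta\gtrapprox1$ the last term can be absorbed.
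\end{proof}

\section{A multilevel cell decomposition}\label{decompSec}
Let $\tubes$ be a direction-separated family of $N$ tubes of dimensions $R\times1$. Let $\cubes$ be a set of $X\geq1$ unit cubes in $B_0$, each meeting at least $\mu\geq1$ tubes, and let $E$ be their union. Put
$$
L=\mu X/N,\qquad s=N^{1/(n-1)}/R.
$$
Thus $L\lesssim R$ and $R^{-1}\leq s\lesssim1$. In this section we assume that $L\geq s$, and we define
$$
D=(L/s)^{1/n},\qquad t_i=\max(1,sD^i),\qquad w_i=D^{-i(i-1)/2}.
$$
Then $1\leq D\lesssim R$, $\ 1\leq t_i/t_{i-1}\leq D$, and $w_i=D^{1-i}w_{i-1}$. Moreover,
\begin{equation}\label{numerology}
L/t_i=D^{n-i}\quad\text{and}\quad t_i^{n-1}w_i^2\,(t_i/L)^i=s^{n-1}\qquad\text{whenever }t_i>1.
\end{equation}
Our goal is the following statement.

\begin{prop}\label{clusterProp}
For each $0\leq i\leq n-1$ there is a non-empty set $\cubes'\subset\cubes$ such that, with $\tubes'=\bigcup_{Q\in\cubes'}\tubes(Q)$,
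$$
\#\cubes'\lessapprox\frac{X}{t_i^nw_i}\qquad\text{and}\qquad\frac{\#\tubes'}{\#\cubes'}\lessapprox t_i\frac NX.
$$
\end{prop}

Choose a random line $\ell$ by making three uniform choices: a tube $T\in\tubes$; a unit vector $\omega$ with $|\omega-v(T)|\leq1/R$; and a line parallel to $\omega$ that passes within $2n$ of the center of $T$. Write $\nu[A]$ for the probability that $\ell$ meets $A$.

If a unit cube $Q$ meets $T$, then every line through $Q$ parallel to $\omega$ is eligible in the last step. So for semi-algebraic $A\subset Q$, Fubini's theorem gives
\begin{equation}\label{hit}
\mathbb{P}(\ell\cap A\neq\emptyset\mid T)\gtrsim\EE\big(|\ell\cap A|\ \big|\ T\big)\sim|A|.
\end{equation}
Averaging over $T$ and summing over $Q$, we get
\begin{equation}\label{length}
\EE|\ell\cap W|\gtrsim\mu|W|/N=L|W|/X\qquad\text{for semi-algebraic }W\subset E.
\end{equation}
The next lemma is where we exploit the separation of the directions.

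\begin{lem}[Lines meet few cubes of a thin set]\label{linesLem}
Let $S$ be a tame set that satisfies \eqref{growth}, and let $\mathcal B$ be a finite set of dyadic cubes of the same side $r\geq1$. Then
$$
\sum_{B\in\mathcal B}\nu[S\cap B]\lessapprox\nu[S]+s^{1-n}u^2r^{-i}\,\#\mathcal B.
$$
\end{lem}
\begin{proof}
The set $\ell\cap S$ consists of $\lessapprox1$ intervals. Those of length at most $r$ meet $O(1)$ cubes each, and they account for the term $\nu[S]$. If a longer interval meets $B$, then $\ell\cap S\cap3B$ contains a segment of length $r$. It suffices to show that this event has probability $\lessapprox s^{1-n}u^2r^{-i}$.

Write $\ell=a+\RR\omega$ with $a\in\omega^\perp$. By direction separation, each $\omega$ can arise from only $O(1)$ tubes. So the law of $(\omega,a)$ has density $\lesssim R^{n-1}/N=s^{1-n}$, and for fixed $\omega$ the possible lines lie in $O(1)$ cylinders of radius $2n$.

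By Lemma \ref{directionLem} and \eqref{growth}, the event confines $\omega$ to a set of measure $\lessapprox r^{-n}|S\cap3B|\lessapprox ur^{-i}$. For fixed $\omega$, the cylinders meet $3B$ in $O(r)$ unit cubes, so they contain volume $\lessapprox ur$ of $S\cap3B$. By Fubini's theorem, the event confines $a$ to a set of measure $\lessapprox u$.
\end{proof}

\begin{lem}[The decomposition]\label{decompLem}
For each $0\leq i\leq n-1$ there are a finite family $\cells$ of disjoint tame sets, called cells, a semi-algebraic set $G\subset E\cap\bigcup\cells$ with $|G|\gtrapprox X$, and a number $w\gtrapprox D^{-ni}$, with the following properties.
\begin{itemize}
\item[\rm M1.] {\bf The line meets few cells.} $\sum_{U\in\cells}\nu[U]\lessapprox t_i$.
\item[\rm M2.] {\bf The pieces have equal size.} Every non-empty set $G\cap U\cap Q$, with $U\in\cells$ and $Q\in\cubes$, has volume in $[w,2w]$. We call these sets pieces.
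\item[\rm M3.] {\bf The cells are small.} $|G\cap U|\lessapprox Xt_i^{-n}\min(1,w/w_i)$ for every $U\in\cells$.
\end{itemize}
\end{lem}
\begin{proof}
Whenever $t_i\lessapprox1$ we can make the \emph{trivial choice} $\cells=\{B_0\}$, $G=E$, $w=1$. This covers $i=0$ and all $i$ with $t_i=1$. So let $i\geq1$ and $t_i>1$, and suppose that $(\cells,G,w)$ has been constructed at level $i-1$.

\medskip
\noindent{\bf Step 1: Partitioning.} For each cell $U$, apply Lemma \ref{partitionLem} to $G\cap U$ with $\Delta=t_i/t_{i-1}\leq D$, and intersect the resulting sets with $U$. Call these intersections the children of $U$, and let $\cells'$ be the family of all children. A line meets $\lessapprox\Delta$ children of each cell, so
\begin{equation}\label{children}
\sum_{U'\in\cells'}\nu[U']\lessapprox t_i,\qquad|G\cap U'|\lessapprox Xt_i^{-n}\min(1,w/w_{i-1})\quad\text{for all }U'\in\cells'.
\end{equation}
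There are at most $X/w$ old pieces. Up to a null set, each splits into $\lessapprox D^n$ new pieces $G\cap U'\cap Q$. Also $\sum_{U'\in\cells'}\sum_{Q\in\cubes}|U'\cap3Q|\leq3^nX$. Hence, for a suitable $c\gtrapprox1$, the new pieces of volume less than $c\max(D^{-n}w,|U'\cap3Q|)$ have total volume at most $|G|/2$. Dyadic pigeonholing of the others gives a number $u\gtrapprox D^{-ni}$ and a union $G'$ of new pieces, with $|G'|\gtrapprox X$, such that each piece of $G'$ satisfies
\begin{equation}\label{uniform}
u\leq|G\cap U'\cap Q|\leq2u,\qquad|U'\cap3Q|\lessapprox u.
\end{equation}
The triple $(\cells',G',u)$ has every required property except perhaps M3. If $u\geq w_i$, then M3 follows from \eqref{children}. So we may assume that $u<w_i$.

\medskip
\noindent{\bf Step 2: Thick pieces.} Let $\eta\gtrapprox1$ be given by Lemma \ref{thinLem} for the children. Call a new piece $G\cap U'\cap Q$ \emph{thick} if $|\pi(U'\cap3Q)|>\eta$ for some $\pi\in\Pi_i$, and \emph{thin} otherwise. A fiber of $\pi$ meets $\lessapprox D^{i-1}$ children of a given cell $U$, so
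$$
\sum_{U'\text{ a child of }U}|\pi(U'\cap3Q)|\lessapprox D^{i-1}.
$$
Each old piece therefore contains $\lessapprox D^{i-1}$ thick pieces. If the thick pieces make up at least half the volume of $G'$, then $X\lessapprox uD^{i-1}X/w$. This says that $u/w_i\gtrapprox w/w_{i-1}$, and again M3 follows from \eqref{children}.

\medskip
\noindent{\bf Step 3: Thin pieces.} In the remaining case, the union $G''$ of the thin pieces of $G'$ has volume $\gtrapprox X$. By \eqref{uniform} and Lemma \ref{thinLem}, each child $U'$ has a tame subset $S\supset G''\cap U'$ that satisfies \eqref{growth}. These sets are disjoint, and $\sum_S\nu[S]\lessapprox t_i$. We will cut them along dyadic cubes until M3 holds.

For $0<\kappa<1$ put
$$
M=\kappa^it_i^nw_i/u,
$$
and let $r_0$ be the power of two in $[\kappa L/t_i,\,2\kappa L/t_i)$. Suppose for now that $1\leq r_0\leq R_0$. Call a pair $(S,B)$ \emph{heavy} if $B\subset B_0$ is a dyadic cube of side at least $r_0$ and $|G''\cap S\cap B|>X/M$. There are at most $M$ heavy pairs of each side $r$. By Lemma \ref{linesLem}, the bound $u<w_i$, and \eqref{numerology},
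\begin{equation}\label{heavy}
\sum_{(S,B)\text{ heavy, of side }r}\nu[S\cap B]\lessapprox t_i+Ms^{1-n}u^2r_0^{-i}\leq t_i+s^{1-n}t_i^nw_i^2(t_i/L)^i=2t_i.
\end{equation}
Let $W$ be the union of the sets $G''\cap S\cap B$ over the heavy pairs of side $r_0$. A line meets each of them in length $O(r_0)$, so \eqref{length} and \eqref{heavy} give
$$
L|W|/X\lesssim\EE|\ell\cap W|\lessapprox r_0t_i\leq2\kappa L.
$$
The constants here do not depend on $\kappa$. Fix $\kappa\gtrapprox1$ so small that $r_0\leq R_0$ and the resulting bound for $|W|$ is at most $|G''|/2$. If this makes $r_0<1$, then $D\leq L/t_i\lessapprox1$, so $t_i\lessapprox1$ and the trivial choice works.

Otherwise, for each $S$ take the maximal dyadic cubes $B\subset B_0$ of side at least $r_0$ for which $(S,B)$ is not heavy. The sets $S\cap B$ are our new cells. They are disjoint and tame, and they cover $G''\setminus W$, which is our new set $G$. For each new cell, either $B=B_0$ or the parent of $B$ forms a heavy pair with $S$. Summing \eqref{heavy} over the $O(\log 2R)$ possible sides proves M1. No piece has been cut, because $r_0\geq1$, so M2 holds with $w=u$. Finally, each new cell contains volume at most $X/M\lessapprox Xt_i^{-n}u/w_i$ of $G''$, which is M3.
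\end{proof}

\begin{proof}[Proof of Proposition \ref{clusterProp}]
Apply Lemma \ref{decompLem}. For each cell $U$, let $\cubes_U$ be the set of cubes that meet $G\cap U$, and let $\tubes_U$ be the set of tubes that meet one of these cubes. By M2 and M3,
$$
\#\cubes_U\lessapprox\frac X{t_i^nw_i},\qquad\sum_U\#\cubes_U\gtrapprox\frac Xw.
$$
By M2 and \eqref{hit}, $\nu[U]\gtrsim w\,\#\tubes_U/N$. So M1 gives $\sum_U\#\tubes_U\lessapprox t_iN/w$. Take $\cubes'$ to be the non-empty set $\cubes_U$ that minimizes $\#\tubes_U/\#\cubes_U$.
\end{proof}

\section{Kakeya estimates for direction-separated tubes}\label{kakeyaSec}
\subsection{Transverse tubes}
Fix $2\leq k\leq n$. For a family $\tubes$ of $R\times1$ tubes and a unit cube $Q$, put
$$
\Lambda_\tubes(Q)=\sum_{T_1,\ldots,T_k\in\tubes(Q)}|v(T_1)\wedge\cdots\wedge v(T_k)|.
$$

\begin{lem}[Weak multilinear Kakeya]\label{multilinearLem}
Let $\tubes'$ be a finite family of $R\times1$ tubes, and let $\cubes'$ be a set of $Y\geq1$ unit cubes in $B_0$. If $\Lambda_{\tubes'}(Q)\geq\Lambda$ for all $Q\in\cubes'$, then $\Lambda Y^{k-1}\lessapprox(\#\tubes')^k$.
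\end{lem}
\begin{proof}
Apply Lemma \ref{partitionLem} to $\bigcup\cubes'$ with $\Delta=R$. For $Q\in\cubes'$ and a unit vector $v$, define
$$
f_Q(v)=\sum_U|\pi_v(U\cap Q)|.
$$
On any line, the sets $U$ cut out $\lessapprox R$ disjoint intervals, and the cubes cut out $O(R)$ disjoint intervals. So the line meets $\lessapprox R$ of the sets $U\cap Q$. Integrating over parallel lines, we find that for every $v$ and every tube $T$,
\begin{equation}\label{fBounds}
f_Q(v)\lessapprox R,\qquad\sum_{Q\in\cubes'\colon Q\cap T\neq\emptyset}f_Q(v(T))\lessapprox R.
\end{equation}
On the other hand, $|U\cap Q|\leq YR^{-n}$ and $\sum_U|U\cap Q|=1$. By H\"older's inequality and F5,
$$
\prod_{j=1}^nf_Q(v_j)^{\frac1n}\geq|v_1\wedge\cdots\wedge v_n|^{\frac1n}\sum_U|U\cap Q|^{1-\frac1n}\geq|v_1\wedge\cdots\wedge v_n|^{\frac1n}RY^{-\frac1n}.
$$
Given $v_1,\ldots,v_k$, take $v_{k+1},\ldots,v_n$ orthonormal and orthogonal to them. The first bound in \eqref{fBounds} then yields $|v_1\wedge\cdots\wedge v_k|\lessapprox YR^{-k}\prod_{j\leq k}f_Q(v_j)$. Summing over $k$-tuples from $\tubes'(Q)$ gives
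$$
\Lambda^{1/k}\lessapprox Y^{1/k}R^{-1}\sum_{T\in\tubes'(Q)}f_Q(v(T)).
$$
Now sum over $Q\in\cubes'$ and use the second bound in \eqref{fBounds}.
\end{proof}

\subsection{The $k$-linear estimate}
\begin{proof}[Proof of Theorem \ref{mainThm}]
Let $N=\#\tubes\geq1$, and note that $k\leq d\leq n$. By H\"older's inequality,
$$
\sum_{T_1,\ldots,T_k\in\tubes(Q)}|v_1\wedge\cdots\wedge v_k|^{k/d}\leq\big((\#\tubes(Q))^{d-k}\Lambda_\tubes(Q)\big)^{k/d}.
$$
After dilating by $R$, it therefore suffices to prove that
\begin{equation}\label{discrete}
\sum_Q\big((\#\tubes(Q))^{d-k}\Lambda_\tubes(Q)\big)^{\frac1{d-1}}\lessapprox R^{\frac{n-d}{d-1}}N^{\frac n{n-1}},
\end{equation}
where the sum is over all unit cubes. Each tube meets $O(1)$ dyadic cubes of side $R_0$, and $N^{n/(n-1)}$ is superadditive. So we may restrict the sum to $Q\subset B_0$.

Terms smaller than $R^{-n}$ contribute $O(1)$ in total. Pigeonholing the others, we may restrict the sum to a set $\cubes$ of $X\geq1$ cubes on which
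$$
\mu\leq\#\tubes(Q)<2\mu,\qquad\theta\mu^k\leq\Lambda_\tubes(Q)<2\theta\mu^k,
$$
for some $\mu\geq1$ and $0<\theta\lesssim1$. Define $L$ and $s$ as in Section \ref{decompSec}. Raising \eqref{discrete} to the power $d-1$ and substituting $\mu=LN/X$, we see that it is equivalent to
\begin{equation}\label{goal}
X\gtrapprox\theta L^ds^{n-d}.
\end{equation}
If $L<s$, then the right side is $O(1)$ and we are done. Otherwise apply Proposition \ref{clusterProp} with $i=n-k$. Since $\tubes'(Q)=\tubes(Q)$ for $Q\in\cubes'$, Lemma \ref{multilinearLem} gives
$$
\theta\mu^k\lessapprox\Big(\frac{\#\tubes'}{\#\cubes'}\Big)^k\#\cubes'\lessapprox\Big(\frac{t_iN}X\Big)^k\frac X{t_i^nw_i}.
$$
Using $t_i\geq sD^i$, we conclude that
$$
X\gtrapprox\theta L^kt_i^{\,i}w_i\geq\theta L^ks^{n-k}D^{i(i+1)/2}.
$$
Finally $i(i+1)/2=n(d-k)$, so $D^{i(i+1)/2}=(L/s)^{d-k}$. This is \eqref{goal}.
\end{proof}

\begin{rem}
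The proof uses only that each cap of radius $\delta$ contains $O(1)$ directions. It therefore applies to a union of $k$ direction-separated families, and also gives Theorem 1.3$'$ of \cite{Z}.
\end{rem}

\subsection{The maximal function estimate}\label{linearSec}
For completeness we include the argument of Bourgain and Guth \cite{BG}. We return to $1\times\delta$ tubes.

\begin{proof}[Proof of Theorem \ref{linearThm}]
Fix $k$, and put $d=\min(n-k+2,d_k)$, $\ p=d/(d-1)$, and $p_k=d_k/(d_k-1)\leq p$. Write $F=\sum_{T\in\tubes}\chi_T$. Let $A(\delta)$ be the least constant such that
$$
\int F^p\leq A(\delta)\,\delta^{n-(n-1)p}\sum_{T\in\tubes}|T|
$$
for all direction-separated $\tubes$. We must show that $A(\delta)\lesssim_\eps\delta^{-\eps}$. Since $F\lesssim\delta^{1-n}$, we have $A(\delta)\lesssim\delta^{-1}$.

Let $\delta<\rho<1/10$. Call a point $x$ \emph{narrow} if, for some $(k-1)$-dimensional subspace $V$, at least half of the tubes through $x$ have $\operatorname{dist}(v(T),V)\leq\rho$. Otherwise call it \emph{broad}.

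At a broad point, choosing tubes one at a time produces at least $(F(x)/2)^k$ tuples with $|v_1\wedge\cdots\wedge v_k|\geq\rho^{k-1}$. By Theorem \ref{mainThm} and the bounds $F\lesssim\delta^{1-n}$ and $\sum|T|\lesssim1$,
$$
\int_{\text{broad}}F^p\lesssim\delta^{(1-n)(p-p_k)}\int_{\text{broad}}F^{p_k}\lesssim_{\rho,\eps}\delta^{n-(n-1)p-\eps}\sum_{T\in\tubes}|T|.
$$

Next, partition the sphere into sets $\sigma$ of diameter at most $\rho$, so that every ball of radius $\rho$ meets $O(1)$ of them. Let $F_\sigma$ be the sum of $\chi_T$ over $v(T)\in\sigma$. Only $O(\rho^{2-k})$ of the sets come within $\rho$ of a given $V$. So at narrow points H\"older's inequality gives
$$
F^p\lesssim\rho^{(2-k)(p-1)}\sum_\sigma F_\sigma^p.
$$
For each $\sigma$, dilate by $1/4$ along a direction in $\sigma$ and by $1/(4\rho)$ orthogonally to it. The tubes with $v(T)\in\sigma$ are mapped into $1\times(\delta/\rho)$ tubes that form $O(1)$ direction-separated families. Hence
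$$
\int F_\sigma^p\lesssim A(\delta/\rho)\,(\delta/\rho)^{n-(n-1)p}\sum_{v(T)\in\sigma}|T|.
$$
The total exponent of $\rho$ in the last two displays is $(n-k+1)(p-1)-1$. This is non-negative because $d\leq n-k+2$. Therefore
$$
A(\delta)\leq C(n)A(\delta/\rho)+C(n,\rho,\eps)\delta^{-\eps}.
$$
Choose $\rho$ with $C(n)\rho^\eps\leq1/2$, and iterate until $\delta\geq\rho$.
\end{proof}

\end{document}
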